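\documentclass[english,thm-restate]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\rch}{\mathrm{rch}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}

\title{Tori of large reach, bottlenecks, and Gromov's conjecture on the Clifford torus}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation $\rightarrow$ Computational geometry}
\keywords{Reach, Clifford torus, Normal injectivity radius, Bottleneck, Barnes--Wall lattice}

\begin{document}
\maketitle

\begin{abstract}
We prove three results on the reach of high-dimensional tori.

Firstly, we disprove Gromov's conjecture that the Clifford torus has the largest normal injectivity radius among the $n$-tori embedded in the unit sphere $\Sphere^{2n-1}$. The Clifford torus has radius $\arcsin n^{-1/2}$. For all large $n$ we construct tori with radius at least $n^{-0.15}$.

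Secondly, we show that there is a polynomial gain whenever the codimension is a fixed fraction of the dimension. In that range the unit ball of $\R^N$ contains an $n$-torus of reach at least $N^{-\gamma-o(1)}$, where $\gamma=\frac12(1-\sqrt{1-n/N})$.

Thirdly, we show that the reach $1/\sqrt3-\epsilon$, which is asymptotically optimal in any ambient dimension, is achieved in dimension $O(\epsilon^{-2}n\log n)$.
\end{abstract}

\section{Introduction}

The reach $\rch(\M)$ of a compact set $\M\subset\R^N$, due to Federer \cite{Federer}, is the largest $r$ such that every point at distance less than $r$ from $\M$ has a unique closest point on $\M$. For a submanifold it is the radius of the largest embedded normal tube. In this paper we ask how large the reach of an $n$-dimensional torus in the unit ball or the unit sphere can be, when the ambient dimension is comparable to $n$.

\paragraph*{Previous work}

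\subparagraph{Tori in spheres}
The \emph{normal injectivity radius} of a submanifold of the sphere is the largest $r$ such that the normal exponential map is one-to-one on vectors shorter than $r$. Gromov \cite[Section 1]{Gromov18} studied it, under the name normal focal radius, in connection with scalar curvature. The Clifford torus is the product of $n$ circles of radius $1/\sqrt n$. It lies in $\Sphere^{2n-1}$ and has normal injectivity radius $\arcsin(1/\sqrt n)$. In the same section Gromov conjectured:
\begin{quote}
\emph{Among the $n$-tori smoothly embedded in $\Sphere^{2n-1}$, none has a larger normal injectivity radius than the Clifford torus.}
\end{quote}
The conjecture holds for $n=2$, see \cite{Ge} and \cite[Section 1.1]{Gromov22}.

\subparagraph{Curvature bounds}
A manifold of reach $r$ has normal curvatures at most $1/r$, and most later work concerns this weaker condition. Gromov \cite{Gromov22,Gromov25} used spherical designs to find $n$-tori with normal curvature $\sqrt{3n/(n+2)}$ in unit balls of dimension $N\gg n^2$. Petrunin \cite{Petrunin} proved that this value is optimal for every $N$. For $N$ proportional to $n$, the curvature bounds of \cite[Theorem 1.1.A]{Gromov22} are of order $\sqrt n$, as for the Clifford torus. Sharp curvature bounds for other manifolds have recently been obtained in \cite{ChodoshLi,ChowWan}.

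\subparagraph{Local and global reach}
Lieutier and Wintraecken \cite{LW} showed that the reach of any compact set is the minimum of a local reach and a global reach, the latter being realized by bottlenecks. This extends a theorem of Aamari et al.\ \cite{Aamari} on $C^2$ manifolds. They also identified the local reach of a manifold with the inverse Lipschitz constant of its tangent spaces. Their proof bounds the variation of a derivative by combining semiconvexity and semiconcavity, and it loses no factor depending on the dimension.

\paragraph*{Motivation and related work}

The local and the global reach pull in opposite directions. The tori of small curvature in \cite{Gromov22} wind many times around a Clifford torus of higher dimension, and so have large volume. But a manifold of large volume in a ball of small dimension must come close to itself. We therefore need tori with both small curvature and small volume, and a way to pack them that wastes almost no room.

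\subparagraph{Lattices}
The tori come from the Barnes--Wall lattices \cite{BW,NRS}. Their curvature is controlled by moment estimates, as in \cite{Gromov22}. To control their bottlenecks we use an induction modelled on the analysis of Reed--Muller tests in \cite{BKSSZ}.

\subparagraph{Thick embeddings}
Packing a space with a thick neighbourhood into a small ball is the subject of \cite{GromovGuth}, where the constants depend on the dimension. Random linear projections \cite{BaraniukWakin,EftekhariWakin} behave well in high dimension, but a union bound over all pairs of points pays for the square of the volume. We instead resample the projection near its bottlenecks, and analyse the process by witnesses in the manner of Moser and Tardos \cite{MoserTardos}.

Both ideas of \cite{LW} are used here. The splitting of the reach reduces our task to removing bottlenecks while keeping the second derivative bounded. Two-sided semiconvexity provides cutoff functions around an arbitrary set of bottlenecks, with second derivatives bounded independently of the dimension. Finally we place tori inside tubes around other tori, as Gromov does in \cite[Section 3]{Gromov18}.

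\subparagraph{Contribution}
Our first result disproves the conjecture.

\begin{restatable}{theorem}{ThmSphere}\label{thm:sphere}
For all sufficiently large $n$ there is a smoothly embedded $n$-torus in $\Sphere^{2n-1}$ with normal injectivity radius at least $n^{-0.15}$.
\end{restatable}

It follows from a bound that holds in every codimension proportional to the dimension.

\begin{restatable}{theorem}{ThmBall}\label{thm:ball}
For all $\theta\in(0,1)$ and $\epsilon_0>0$ the following holds for $N$ large enough. If $1\le n\le(1-\theta)N$, then the unit ball of $\R^N$ contains a smoothly embedded $n$-torus $\M$ with
\[
\rch(\M)\ge N^{-\gamma-\epsilon_0},\qquad \gamma=\frac12\Big(1-\sqrt{1-n/N}\Big).
\]
\end{restatable}

Since $\gamma\le\frac12(1-\sqrt\theta)$, the reach $1/\sqrt n$ of the Clifford torus is beaten by a power of $n$ even in codimension $n/100$. One more logarithm in the dimension gives a sharp result, by a much simpler argument.

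\begin{restatable}{theorem}{ThmLog}\label{thm:log}
There is an absolute constant $C$ such that for $n\ge2$, $0<\epsilon<1$ and $N\ge C\epsilon^{-2}n\log n$, the unit ball of $\R^N$ contains a smoothly embedded $n$-torus of reach at least $1/\sqrt3-\epsilon$.
\end{restatable}

\begin{remark}
By \cite{Petrunin} an $n$-torus in a unit ball has reach at most $\sqrt{(n+2)/(3n)}$, so the constant $1/\sqrt3$ cannot be improved. We do not know whether the exponent $\gamma$ is optimal, nor the first $n$ for which the conjecture fails. Our results do not address Gromov's separate conjecture on tori of codimension one.
\end{remark}

Three technical proofs are only sketched in the main text. They are given in full in the appendix.

\section{Preliminaries}

All manifolds are smooth, compact and without boundary. We write $B^k$ for the closed unit ball of $\R^k$, $\partial_v$ for the derivative in the direction $v$, and $\|D^jF\|$ for the supremum over the domain of the multilinear operator norm of the $j$-th derivative. By polarization, $\|D^jF\|$ is at most a constant depending on $j$ times $\sup_{|v|=1}|\partial_v^jF|$. The letter $C$ denotes absolute constants.

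\subsection{Sets of positive reach}

A \emph{bottleneck} of $\M$ is a pair of distinct points $p,q\in\M$ such that the open ball with diameter $pq$ misses $\M$. The global reach $\rch_{glob.}(\M)$ is the infimum of $|p-q|/2$ over all bottlenecks. The local reach is $\rch_{loc.}(\M)=\inf_p\lim_{\rho\to0}\rch(\M\cap B(p,\rho))$.

\begin{theorem}[Local and global reach, \cite{Aamari,LW}]\label{thm:LW}
We have $\rch(\M)=\min(\rch_{loc.}(\M),\rch_{glob.}(\M))$. For a smooth submanifold, $1/\rch_{loc.}(\M)$ is the largest normal curvature.
\end{theorem}

\begin{lemma}[Metric distortion, Theorem 1 of \cite{BLW}]\label{lem:distortion}
If $p,q\in\M$ and $|p-q|<2\,\rch(\M)$, then the geodesic distance satisfies $d_\M(p,q)\le\frac\pi2|p-q|$.
\end{lemma}

\begin{lemma}[Corollary 3.3.8 of \cite{CS}, see also \cite{LW}]\label{lem:semi}
If $w:\R^d\to\R$ and both functions $\frac\lambda2|x|^2\pm w(x)$ are convex, then $w$ is differentiable and $Dw$ is $\lambda$-Lipschitz.
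\end{lemma}

\subsection{Gaussian matrices}

The next statement combines the matrix deviation inequality with Dudley's inequality.

\begin{lemma}[Theorems 9.1.1 and 8.1.3 of \cite{Vershynin}]\label{lem:gauss}
Let $K,p\ge1$ and $H\ge2K$. Let $S\subset KB^M$ be compact, and suppose that for each $t\in(0,K]$ it is covered by $(H/t)^p$ balls of radius $t$. If $G$ is a $k\times M$ matrix with independent centred Gaussian entries of variance $1/k$, then
\[
\E\sup_{w\in S}\big||Gw|-|w|\big|\le CK\sqrt{(p\log H)/k}.
\]
\end{lemma}

\section{Regular maps and the reach}

In this section we isolate the operation that adds a torus factor to a submanifold. A flat torus $Y=\R^d/\Lambda$ carries its flat distance, and products carry the $\ell^2$ product distance. We allow $Y$ to be a point.

\begin{definition}
Let $Y$ be a flat torus, $\Omega\subset\R^k$ a convex body and $A\ge1$. A smooth map $\Psi$ from $Y\times\Omega$ to a Euclidean space is \emph{$A$-regular} if $\|D\Psi\|\le A$, $\|D^2\Psi\|\le A$, and
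\[
|\Psi(z)-\Psi(z')|\ge A^{-1}\min(\dist(z,z'),1)\quad\text{for all }z,z'.
\]
\end{definition}

A Cartesian product of any number of $A$-regular maps is $A$-regular, because $\sum\min(t_i,1)^2\ge\min(\sum t_i^2,1)$.

\begin{lemma}\label{lem:regular}
Let $\Psi$ be $A$-regular on $Y\times\Omega$, and let $X\subset\Omega$ be a submanifold with $\rch(X)\ge r$, where $0<r\le1$. Then $\Psi$ embeds $Y\times X$, and the image $\M$ has reach at least $r/(4A^5)$.
\end{lemma}

\begin{proof}
The distance inequality shows that $\Psi$ is an injective immersion on $Y\times X$. We bound the two terms in Theorem~\ref{thm:LW}.

A unit speed geodesic of $Y\times X$ has acceleration at most $1/r$ in the flat space $Y\times\R^k$. Its image has speed at least $1/A$ and acceleration at most $A+A/r$. So the normal curvatures of $\M$ are at most $\kappa=2A^3/r$.

Suppose that $p=\Psi(z)$ and $q=\Psi(z')$ form a bottleneck with $|p-q|<r/(2A^5)$. Then $\dist(z,z')\le A|p-q|<r$. By Lemma~\ref{lem:distortion}, applied to $X$, the points $z,z'$ are joined in $Y\times X$ by a path of length at most $\frac\pi2A|p-q|$. Hence $d_\M(p,q)\le\frac\pi2A^2|p-q|<\pi/(2\kappa)$. The velocity of a shortest geodesic from $p$ to $q$ therefore turns by less than $\pi/2$, and $q-p$ has a positive inner product with its initial velocity. This is impossible, since the chord of a bottleneck is normal to $\M$.
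\end{proof}

\section{Flat tori of small volume}

In this section we construct the building blocks. A product of $d$ unit circles has about $(\sqrt d)^d$ times the volume of $B^d$, up to a factor $C^d$. The tori below replace $\sqrt d$ by $d^{1/4}$.

\begin{lemma}\label{lem:BW}
Let $m=2^t$ with $t\ge0$. There is a finite set $Q\subset\R^{2m}$ of vectors of norm $\sqrt m$ that generates a lattice of covolume $m^{m/2}$ and has the following properties. Let $\xi$ be uniform in $Q$, and let $\Lambda$ be the lattice of all $x$ with $\langle Q,x\rangle\subset2\pi\Z$. Then $\Lambda$ has no non-zero vector of norm at most $1$, and for all $x$
\[
\E\langle\xi,x\rangle^{2j}\le15|x|^{2j}\quad(j=1,2,3),\qquad
\E\big(1-\cos\langle\xi,x\rangle\big)\ge\frac{\min(\dist(x,\Lambda),1)^2}{128}.
\]
\end{lemma}

\begin{proof}[Sketch of proof]
The set $Q$ consists of the quadratic phase functions on $\F_2^t$. The last expectation is an average of about $4^t$ copies of the same quantity for $t-1$. If it is small, then two of the small copies split the lattice as a direct sum, and this locates $x$.
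\end{proof}

\begin{corollary}\label{cor:Y}
For every $d\ge1$ there are a flat torus $Y_d=\R^d/\Lambda$ and a smooth map $u$ from $Y_d$ to the unit sphere of a Euclidean space such that:
\begin{enumerate}
\item $\Lambda$ has no non-zero vector of norm at most $1$, and for $\eta\le1$ every $\eta$-separated subset of $Y_d$ has at most $(Cd^{1/4}/\eta)^d$ points;
\item $\|D^ju\|\le C$ for $j\le3$, and $\|D^4u\|\le C\sqrt d$;
\item $0\le\langle u(x),u(x')\rangle\le1-\min(\dist(x,x'),1)^2/(C\log2d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $d=d_1+\dots+d_l$ as a sum of distinct powers of two. If $d_i=2m$, take the torus of Lemma~\ref{lem:BW} with the map $u_i(x)=|Q|^{-1/2}(e^{\ii\langle\xi,x\rangle})_{\xi\in Q}$. If $d_i=1$, take $\R/2\pi\Z$ with $u_i(x)=e^{\ii x}$. Let $Y_d$ be the product of these tori, and put
\[
u=\frac1{\sqrt2}\oplus\frac{u_1\oplus\dots\oplus u_l}{\sqrt{2l}}.
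\]
We have $|\partial_v^ju_i|^2=\E\langle\xi,v\rangle^{2j}$ and $\langle u_i(x),u_i(x')\rangle=\E\cos\langle\xi,x-x'\rangle$. With $|\xi|\le\sqrt d$ and $l\le1+\log_2d$, this gives items 2 and 3.

The volume of $Y_d$ is at most $\prod(Cd_i^{-1/4})^{d_i}\le(Cd^{-1/4})^d$, because $\sum d_i\log(d/d_i)\le Cd$. The open balls of radius $\eta/2$ around an $\eta$-separated set are embedded and disjoint, and each has volume at least $(\eta/\sqrt d)^d$. This gives item 1.
\end{proof}

\section{Removing the bottlenecks of a random projection}

In this section we map $Y_d$ to a space whose dimension is a constant multiple of $d$. We first recall the cutoff functions, which are a case of the Lasry--Lions regularization \cite{LasryLions}.

\begin{lemma}\label{lem:cutoff}
Let $Z$ be a non-empty closed subset of a flat torus $Y$, and let $a>0$. There is a smooth $\chi:Y\to[0,1]$ that equals $1$ within distance $a$ of $Z$, vanishes at distance at least $3a$ from $Z$, and satisfies $\|D\chi\|\le3/a$ and $\|D^2\chi\|\le4/a^2$.
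\end{lemma}

\begin{proof}
Rescale so that $a=1$ and lift to $\R^d$. Let $Z'$ be the closed $\frac32$-neighbourhood of $Z$. Define the periodic functions
\[
b(y)=\min(\dist(y,Z')^2,1),\qquad w(x)=\sup_y\big(b(y)-2|x-y|^2\big).
\]
Then $b\le w\le1$, and $w=0$ on $Z'$. The function $w+2|x|^2$ is a supremum of affine functions, so it is convex. The function $b(y)-|y|^2$ is concave, and
\[
w(x)-2|x|^2=\sup_y\big(b(y)-|y|^2-|y-2x|^2\big)
\]
is a partial supremum of a jointly concave function, so it is concave. By Lemma~\ref{lem:semi}, $Dw$ is $4$-Lipschitz. As $w\ge0$, it follows that $|Dw|^2\le8w\le8$. Let $\chi$ be the convolution of $1-w$ with a smooth probability density supported in the ball of radius $\frac12$.
\end{proof}

For Lemmas~\ref{lem:separate} and~\ref{lem:tube} we fix $0<\epsilon\le\frac1{10}$ and use the parameters
\begin{equation}\label{eq:parameters}
\delta=\epsilon/100,\qquad 1\le d\le\delta k,\qquad a=k^{\delta/4}.
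\end{equation}
The integer $k$ is large in terms of $\epsilon$. The notation $o(\cdot)$ refers to $k\to\infty$ with $\epsilon$ fixed, uniformly in $d$. Thus constants depending on $\epsilon$, and powers of $\log k$, are $a^{o(1)}$. Let $\Sigma\subset\R^k$ be the set of vectors with at most $\epsilon k$ non-zero coordinates.

The torus $Y_d$ is covered by $C^da^k$ unit balls. So there is room to keep its sheets about $1/a$ apart in $B^k$. The next lemma nearly achieves this, even if $\epsilon k$ coordinates are ignored.

\begin{lemma}\label{lem:separate}
There are smooth maps $h:Y_d\to\R^k$ and $E_0:Y_d\to\operatorname{Hom}(\R^d,\R^k)$ such that
\begin{equation}\label{eq:upper}
\|D^jh\|,\ \|D^jE_0\|\le a^{o(1)}\quad(j=0,1,2),\qquad\|Dh-E_0\|\le a^{-1+o(1)},
\end{equation}
and
\begin{equation}\label{eq:separate}
\dist(x,x')\ge a^{-1-2\epsilon}\quad\Longrightarrow\quad\dist\big(h(x)-h(x'),\Sigma\big)>a^{-1-3\epsilon}.
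\end{equation}
\end{lemma}

\begin{proof}[Sketch of proof]
Start with a Gaussian projection of a tensor power of $u$. Near all pairs that violate \eqref{eq:separate}, pass to an independent projection by means of Lemma~\ref{lem:cutoff}, and repeat. A violation in round $J$ is the end of a chain of $J$ nearly independent violations. For $J=\lceil6/\epsilon\rceil$ such a chain is unlikely to exist.
\end{proof}

The field $E_0$ is a substitute for $Dh$. We need it because Lemma~\ref{lem:cutoff} gives no bound on third derivatives.

\section{From tubes to tori of large reach}

In this section we thicken the map $h$ to a tube and iterate. To avoid a loss at each iteration we keep track of more than the radius of an enclosing ball.

\begin{definition}
A set $X\subset\R^N$ is \emph{$s$-confined} if the coordinates can be partitioned into blocks of size at least $s$ such that $X$ lies in the product of the unit balls of the blocks.
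\end{definition}

An $s$-confined subset of $\R^N$ lies in the ball of radius $\sqrt{N/s}$.

\begin{lemma}\label{lem:tube}
With the parameters \eqref{eq:parameters}, there are a flat $d$-torus $Y$ and an $a^{10\epsilon}$-regular map $\Psi:Y\times B^k\to\R^{k+d}$ whose image is $k^{1-\delta/2}$-confined.
\end{lemma}

\begin{proof}[Sketch of proof]
Rescale $h$ and its domain by $a$, and compress each block of about $k/a^2$ coordinates into a unit ball. Few blocks are compressed strongly, so by \eqref{eq:separate} the resulting map $f$ still separates points. Up to scaling, the tube is $(x,y)\mapsto(f(x)+y,E(x)^Ty)$, where $E$ approximates $Df$.
\end{proof}

We can now prove the general bound.

\ThmBall*

\begin{proof}
Let $\epsilon$ be small and $\delta=\epsilon/100$. The constants in $O(\cdot)$ below depend only on $\theta$. Put
\[
N_0=N-n\ge\theta N,\qquad s_j=N_0^{(1-\delta/2)^j},\qquad A=N^{3\epsilon\delta}.
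\]
We construct $s_j$-confined tori $X_j\subset\R^{N_j}$ of codimension $N_0$, with $\rch(X_j)\ge(4A^5)^{-j}$. We start from the point $X_0=\{0\}\subset\R^{N_0}$ and stop when $N_j=N$.

Suppose that $N_j<N$, and let $k_1,\dots,k_q\ge s_j$ be the sizes of the blocks of $X_j$. Choose integers $0\le d_i\le\delta k_i$ with
\[
\sum d_i=\min\Big(N-N_j,\ \sum\lfloor\delta k_i\rfloor\Big).
\]
For each block take the map of Lemma~\ref{lem:tube} with $(k,d)=(k_i,d_i)$, or the identity if $d_i=0$. These maps are $A$-regular, and so is their product $\Psi$. Let $Y$ be the product of their tori and put $X_{j+1}=\Psi(Y\times X_j)$. This is an $s_{j+1}$-confined torus in dimension $N_{j+1}=N_j+\sum d_i$, and Lemma~\ref{lem:regular} gives the bound on its reach.

For bounded $j$ we have $s_j\to\infty$ as $N\to\infty$, so Lemma~\ref{lem:tube} does apply. In every step but the last, $N_{j+1}\ge(1+\delta-1/s_j)N_j$. For $N$ large the process therefore stops after
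\[
J\le2+\frac{\log(N/N_0)}{\log(1+\delta)}=O(1/\delta)
\]
steps. It follows that $(1-\delta/2)^J\ge\sqrt{N_0/N}-O(\delta)$. Hence the $n$-torus $X_J$ lies in a ball of radius
\[
\sqrt{N/s_J}\le\theta^{-1/2}N^{\gamma+O(\delta)},
\]
while $\rch(X_J)\ge4^{-J}N^{-15\epsilon\delta J}\ge4^{-J}N^{-O(\epsilon)}$. Rescale to the unit ball, choose $\epsilon$ small in terms of $\theta$ and $\epsilon_0$, and then take $N$ large.
\end{proof}

\ThmSphere*

\begin{proof}
Apply Theorem~\ref{thm:ball} with $N=2n-1$. The exponent $\gamma$ tends to $\frac12(1-2^{-1/2})<0.147$. The map $y\mapsto(y/2,\sqrt{1-|y|^2/4})$ from $B^{2n-1}$ to $\Sphere^{2n-1}\subset\R^{2n}$ is $2$-regular. By Lemma~\ref{lem:regular} we obtain, for $n$ large, a torus $\M\subset\Sphere^{2n-1}$ with Euclidean reach at least $n^{-0.15}$.

Let $\nu$ be a unit normal to $\M$ at $p$ that is tangent to the sphere, and let $q=p\cos t+\nu\sin t$ with $0\le t<n^{-0.15}$. The vector $q-p$ is normal to $\M$ in $\R^{2n}$ and is shorter than the reach. So $p$ is the unique closest point to $q$ \cite[Theorem 4.8(12)]{Federer}. Thus $q$ determines $p$ and then $t\nu$.
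\end{proof}

\section{The optimal reach in almost linear dimension}

In dimension $n\log n$ a single random projection suffices. We apply it to the tensor product of $n$ circles, a Segre manifold; the reach of such manifolds is studied in \cite{BreidingEggleston}.

\ThmLog*

\begin{proof}
It suffices to obtain the reach $1/\sqrt3-C\epsilon$ for $\epsilon\le1/24$. The map $u(x)=\bigotimes_j(\cos x_j,\sin x_j)$ is defined on $\R^n/\Lambda$, where $\Lambda=\{x\in\pi\Z^n\mid\sum x_j\in2\pi\Z\}$. With $\xi$ uniform in $\{\pm1\}^n$,
\[
\langle u(x+z),u(x)\rangle=\varphi(z)=\prod_j\cos z_j=\E\cos\langle\xi,z\rangle.
\]
For unit $v$ this gives $|u|=|\partial_vu|=1$, $|\partial_v^2u|^2\le3$ and $|\partial_v^3u|^2\le15$. Let $S$ be the set of all $\partial_v^ju(x)$ with $j\le2$ and $|v|=1$. Apply Lemma~\ref{lem:gauss} to $(S+S)\cup(S-S)$, with $K=4$, $p=4n$ and $H=Cn$. By polarization there is a linear map $G$ to $\R^N$ that changes all inner products on $S$ by at most $\epsilon$. Then $f=Gu$ is an immersion with $|f|^2\le1+\epsilon$ and normal curvatures at most $\sqrt{3+\epsilon}/(1-\epsilon)$.

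Suppose that $z\notin\Lambda$, and that $f(x+z)-f(x)$ has squared norm at most $4/3$ and is orthogonal to the image of $Df(x)$. Then $2-2\varphi(z)\le\frac43+4\epsilon$, so $\varphi(z)\ge\frac14$. Since $\varphi(z)>0$, we may reduce $z$ modulo $\Lambda$ so that all $|z_j|<\pi/2$. For $v=z/|z|$,
\[
\langle u(x+z)-u(x),\partial_vu(x)\rangle=\varphi(z)\sum_jv_j\tan z_j\ge|z|/4.
\]
The same expression for $f$ vanishes, so $|z|\le8\epsilon\le\frac13$. But Taylor's formula bounds the expression for $f$ from below by $(1-\epsilon)|z|-|z|^2>0$, a contradiction.

Hence $f$ is an embedding without bottlenecks of length at most $2/\sqrt3$. Theorem~\ref{thm:LW} and a rescaling by $(1+\epsilon)^{-1/2}$ finish the proof.
\end{proof}

\appendix

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:BW}]
Identify $\R^{2m}$ with the space $\CC^m$ of complex functions on $\F_2^t=\{0,1\}^t$, with inner product $\operatorname{Re}\sum_yf(y)\overline{g(y)}$. Let $Q=Q_t$ be the multiplicative group of the functions
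\[
\xi(y)=\ii^{\,c_0+\sum_jc_jy_j}(-1)^{\sum_{j<l}b_{jl}y_j y_l},\qquad c_j\in\Z/4,\quad b_{jl}\in\F_2.
\]
It is invariant under invertible affine changes of variables, since $\ii^{\,y_j\oplus y_l}=\ii^{\,y_j+y_l}(-1)^{y_jy_l}$. Write $L_t$ for its integer span, $\Lambda_t$ for $\Lambda$, and $\psi_t(x)=\E(1-\cos\langle\xi,x\rangle)$.

\emph{The covolume.} Put $\varpi=1+\ii$ and $y_S=\prod_{j\in S}y_j$. Then
\begin{equation}\label{eq:basis}
L_t=\bigoplus_{S\subset\{1,\dots,t\}}\Z[\ii]\,\varpi^{|S|}y_S.
\end{equation}
Indeed, both sides are rings containing $\ii$. The identities $\ii^{\,y_j}=1+\ii\varpi y_j$ and $(-1)^{y_jy_l}=1+\ii\varpi^2y_jy_l$ show that each contains the generators of the other. The functions $y_S$ form a unitriangular basis of $\CC^m$. So $L_t$ has covolume $\prod_S2^{|S|}=m^{m/2}$.

\emph{The moments.} The law of $\xi$ does not change on multiplication by $(-1)^q$, where $q$ is an independent uniform polynomial of degree at most $2$ over $\F_2$. Any seven values of $q$ are independent and uniform: for $t\ge3$ the dual Reed--Muller code has distance $8$ \cite[Chapter 13]{MS}, and for $t\le2$ every function has degree at most $2$. The moments of sums of independent signs therefore give
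\[
\E\langle\xi,x\rangle^2=\tfrac12|x|^2,\qquad\E\langle\xi,x\rangle^4\le3|x|^4,\qquad\E\langle\xi,x\rangle^6\le15|x|^6.
\]
The equality also uses the invariance under $\xi\mapsto\ii\xi$. From $1-\cos s\ge s^2/2-s^4/24$ we get $\psi_t(x)\ge|x|^2/8$ for $|x|\le1$. So $\Lambda_t$ has no non-zero vector of norm at most $1$, and
\begin{equation}\label{eq:near}
\dist(x,\Lambda_t)\le1\quad\Longrightarrow\quad\dist(x,\Lambda_t)^2\le8\psi_t(x).
\end{equation}
Put $\eta_t=\frac1{32}\prod_{j=1}^t(1-2^{-j})$, which exceeds $\frac1{128}$. It remains to prove
\begin{equation}\label{eq:induction}
\psi_t(x)<\eta_t\quad\Longrightarrow\quad\dist(x,\Lambda_t)\le1.
\end{equation}
For $t=0$ we have $\Lambda_0=2\pi\Z^2$ and $\psi_0(x)\ge\dist(x,\Lambda_0)^2/\pi^2$, so \eqref{eq:induction} holds. Let $t\ge1$.

\emph{Copies of the smaller lattice.} Let $T_w$ be the translation by $w\in\F_2^t\setminus\{0\}$. Let $\mathcal P$ be the set of operators $P=\xi T_w\xi^{-1}$, where $\xi\in Q_t$ acts by multiplication. These are unitary involutions of the form
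\begin{equation}\label{eq:Pauli}
(Pf)(y)=\ii^{\,c}(-1)^{b\cdot y}f(y+w).
\end{equation}
Choose a linear surjection $\sigma:\F_2^t\to\F_2^{t-1}$ with kernel $\{0,w\}$, and put $\iota_P(g)=\xi\cdot(g\circ\sigma)$. Then $\iota_P/\sqrt2$ is an isometry from $\CC^{m/2}$ onto the fixed space $H_P$ of $P$, and
\[
\iota_P(Q_{t-1})=Q_t\cap H_P,\qquad\iota_P(L_{t-1})=L_t\cap H_P.
\]
To see this, multiply by $\xi^{-1}$ and change variables so that $\sigma$ forgets $y_t$. The equalities then follow from the definition of $Q_t$ and from \eqref{eq:basis}.

For fixed $w$, the sets $Q_t\cap H_P$ are the cosets of a subgroup of index $|Q_t|/|Q_{t-1}|=2^{t+1}$. Hence $|\mathcal P|=(2^t-1)2^{t+1}$ and
\begin{equation}\label{eq:average}
\psi_t(x)=\frac1{|\mathcal P|}\sum_{P\in\mathcal P}\psi_{t-1}(\iota_P^*x).
\end{equation}
Two operators \eqref{eq:Pauli} commute if $b\cdot w'+b'\cdot w=0$, and anticommute otherwise. In a commuting subset of $\mathcal P$ the pairs $(w,b)$ thus lie in an isotropic subspace, which has at most $2^t-1$ non-zero elements. Since $P^2=1$, each pair allows two values of $c$. So a commuting subset has at most $2^{-t}|\mathcal P|$ elements.

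\emph{Two anticommuting copies split the lattice.} By \eqref{eq:basis}, the translations and the multiplications by $\ii$ and by $(-1)^{y_j}$ act trivially on $L_t/\varpi L_t$. So $(1\pm P)L_t\subset\varpi L_t$ for $P\in\mathcal P$. If $P$ and $P'$ anticommute, then
\[
1=\tfrac12(1+P)(1-P')+\tfrac12(1+P')(1-P),
\]
and both terms preserve $L_t$, because $\varpi^2L_t=2L_t$. Therefore
\begin{equation}\label{eq:split}
L_t=\iota_P(L_{t-1})+\iota_{P'}(L_{t-1}).
\end{equation}
Moreover $\iota_P\iota_P^*=1+P$ and $(P+P')^2=2$. Hence for every $e\in\CC^m$
\begin{equation}\label{eq:frame}
|\iota_P^*e|^2+|\iota_{P'}^*e|^2\ge(2-\sqrt2)|e|^2.
\end{equation}
In particular $(\iota_P^*,\iota_{P'}^*)$ is a linear isomorphism.

\emph{The induction step.} Suppose that $\psi_t(x)<\eta_t=(1-2^{-t})\eta_{t-1}$. By \eqref{eq:average} and Markov's inequality, more than $2^{-t}|\mathcal P|$ operators satisfy $\psi_{t-1}(\iota_P^*x)<\eta_{t-1}$. Two of them, $P$ and $P'$, must anticommute. By induction and \eqref{eq:near},
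\[
\iota_P^*x\in e_P+\Lambda_{t-1},\qquad\iota_{P'}^*x\in e_{P'}+\Lambda_{t-1},\qquad|e_P|^2,|e_{P'}|^2\le\tfrac14.
\]
Let $e$ satisfy $\iota_P^*e=e_P$ and $\iota_{P'}^*e=e_{P'}$. Then $x-e\in\Lambda_t$ by \eqref{eq:split}, and $|e|^2\le1/(4-2\sqrt2)<1$ by \eqref{eq:frame}. This proves \eqref{eq:induction}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:separate}]
Write $Y=Y_d$, $\tau=a^{-1-2\epsilon}$, $r=a^{-1-3\epsilon}$ and $J=\lceil6/\epsilon\rceil$.

\emph{The random projections.} Let $U=u^{\otimes T}:Y\to\R^M$, with $u$ from Corollary~\ref{cor:Y} and $T=\lceil\log^4k\rceil$. Then $|U|=1$, $\|D^jU\|\le(CT)^j$ for $j\le3$, and $\|D^4U\|\le k$. Since $\langle U(x),U(x')\rangle=\langle u(x),u(x')\rangle^T\ge0$, we have
\begin{equation}\label{eq:decay}
\dist(x,x')\ge1\quad\Longrightarrow\quad0\le\langle U(x),U(x')\rangle\le e^{-\log^2k}.
\end{equation}
For unit vectors $\beta,\beta'\in\R^J$ we also have
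\begin{equation}\label{eq:variance}
|\beta\otimes U(x)-\beta'\otimes U(x')|\ge|U(x)-U(x')|\ge a^{-o(1)}\min(\dist(x,x'),1).
\end{equation}
Let $G:\R^J\otimes\R^M\to\R^k$ have independent centred Gaussian entries of variance $1/k$. Put $g_l(x)=G(e_l\otimes U(x))$, where $e_1,\dots,e_J$ is the standard basis. The set of all $\partial_v^jU(x)$ with $j\le3$ and $|v|=1$ satisfies the hypothesis of Lemma~\ref{lem:gauss} with $K=(CT)^3$, $p=2d$ and $H=k^C$. By that lemma and Markov's inequality, with probability at least $\frac12$
\begin{equation}\label{eq:event}
\|D^jg_l\|\le a^{o(1)}\qquad(0\le j\le3,\ 1\le l\le J).
\end{equation}

\emph{The resampling.} We define smooth maps $\alpha_i$ from $Y$ to the unit sphere of $\operatorname{span}(e_1,\dots,e_i)$, starting with $\alpha_1=e_1$. Put
\[
h_i(x)=G\big(\alpha_i(x)\otimes U(x)\big)=\sum_l\alpha_{i,l}(x)g_l(x).
\]
Call a pair $\{x,x'\}$ \emph{bad in round $i$} if $\dist(x,x')\ge\tau$ and $\dist(h_i(x)-h_i(x'),\Sigma)\le r$. Let $Z_i$ be the union of these pairs. It is compact. If $Z_i$ is empty or $i=J$, we stop. Otherwise we take the function $\chi_i$ of Lemma~\ref{lem:cutoff} for $Z_i$ and $a$, and set
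\[
\alpha_{i+1}=\cos(\pi\chi_i/2)\,\alpha_i+\sin(\pi\chi_i/2)\,e_{i+1}.
\]
As $J$ is fixed, $\|D\alpha_i\|$ and $\|D^2\alpha_i\|$ are at most $a^{-1+o(1)}$. If \eqref{eq:event} holds and some $Z_i$ is empty, then $h=h_i$ and $E_0=\sum_l\alpha_{i,l}Dg_l$ satisfy \eqref{eq:upper} and \eqref{eq:separate}. It thus suffices to show that \eqref{eq:event} holds with $Z_1,\dots,Z_J$ all non-empty with probability less than $\frac12$.

\emph{A chain of bad pairs.} Suppose that this happens. A pair that is bad in round $i+1$ has a member within $3a$ of $Z_i$. Otherwise $h_{i+1}=h_i$ at both members, so the pair is bad in round $i$ and lies in $Z_i$. Going backwards from round $J$, we find pairs $\{z_i,z_i'\}$, bad in round $i$, with $\dist(z_{i+1},\{z_i,z_i'\})\le3a$.

Let $i<l$, let $z$ belong to the $i$-th pair, and let $z'$ belong to the $l$-th pair. If $\dist(z,z')\le1$, then $\chi_i(z')=1$. In that case $\alpha_l(z')\in\operatorname{span}(e_{i+1},\dots,e_l)$, which is orthogonal to $\alpha_i(z)$. Otherwise \eqref{eq:decay} applies. So the vectors
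\[
\tilde w_i=\alpha_i(z_i)\otimes U(z_i)-\alpha_i(z_i')\otimes U(z_i')
\]
satisfy $|\langle\tilde w_i,\tilde w_l\rangle|\le4e^{-\log^2k}$ for $i\ne l$. By \eqref{eq:variance} they have norm at least $\tau a^{-o(1)}$.

\emph{Witnesses.} Fix maximal $a^{-3}$-separated sets $\Net\subset Y$ and $\Net'\subset\Sphere^{J-1}$. A \emph{witness} is a sequence $(x_i,x_i',\beta_i,\beta_i')_{i\le J}$, with $x_i,x_i'\in\Net$ and $\beta_i,\beta_i'\in\Net'$, such that:
\begin{itemize}
\item $\dist(x_i,x_i')\ge\tau/2$ for all $i$, and $\dist(x_{i+1},\{x_i,x_i'\})\le4a$ for $i<J$;
\item with $w_i=\beta_i\otimes U(x_i)-\beta_i'\otimes U(x_i')$, the Gram matrix of the vectors $w_i/|w_i|$ has all eigenvalues at least $\frac12$.
\end{itemize}
The set of witnesses does not depend on $G$. We say that a witness \emph{occurs} if $\dist(Gw_i,\Sigma)\le2r$ for all $i$.

Round the points $z_i,z_i'$ and the vectors $\alpha_i(z_i),\alpha_i(z_i')$ to the nets. This changes $\tilde w_i$ by at most $a^{-3+o(1)}$, which is $o(|\tilde w_i|)$. So the normalized Gram matrix tends to the identity. By \eqref{eq:event}, the rounding changes $G\tilde w_i$ by at most $a^{-3+o(1)}\le r$. Hence some witness occurs.

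\emph{The probability of one witness.} Put $k'=k-\lfloor\epsilon k\rfloor\ge(1-\epsilon)k$. If a given witness occurs, then for each $i$ there is a set $I_i$ of $k'$ coordinates on which $Gw_i$ has norm at most $2r$. There are at most $2^k$ choices for each $I_i$. For fixed sets, consider the Gaussian variables $\sqrt k\,(Gw_i)_\nu/|w_i|$ with $\nu\in I_i$. Their covariance is a principal submatrix of the Gram matrix tensored with the identity, so it is at least $\frac12$. Their joint density is therefore at most $1$. A ball of radius $\rho\sqrt k$ in $\R^{k'}$ has volume at most $(C\rho)^{k'}$. So the witness occurs with probability at most
\begin{equation}\label{eq:probability}
\prod_{i=1}^J2^k\big(Cr/|w_i|\big)^{k'}.
\end{equation}

\emph{The sum over all witnesses.} Since $d^{d/4}\le k^{\delta k/4}=a^k$, Corollary~\ref{cor:Y} gives $|\Net|\le a^{k+4d}$. Lifting to $\R^d$ and comparing volumes shows that a ball of radius $4a$ contains at most $(1+8a^4)^d\le a^{5d}$ points of $\Net$. So for $i\ge2$ there are at most $2a^{5d}$ choices of $x_i$, given the earlier points. There are $a^{o(k)}$ choices of $\beta_i,\beta_i'$. For $x_i'$ we distinguish two cases.
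\begin{itemize}
\item If $\dist(x_i,x_i')<1$, there are at most $a^{5d}$ choices. By \eqref{eq:variance}, $|w_i|\ge\tau a^{-o(1)}$. The $i$-th factor of \eqref{eq:probability} is at most $a^{-\epsilon(1-\epsilon)k+o(k)}$.
\item Otherwise there are at most $a^{k+4d}$ choices. By \eqref{eq:decay}, $|w_i|\ge1$. The $i$-th factor is at most $a^{-(1+3\epsilon)(1-\epsilon)k+o(k)}\le a^{-(1+\epsilon)k+o(k)}$.
\end{itemize}
As $d\le\epsilon k/100$ and $\epsilon\le\frac1{10}$, each index $i$ contributes at most
\[
a^{10d-0.9\epsilon k+o(k)}\le a^{-\epsilon k/2}
\]
to the sum. The choice of $x_1$ costs a further factor $|\Net|\le a^{2k}$. So some witness occurs with probability at most $a^{2k-J\epsilon k/2}\le a^{-k}<\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tube}]
Let $Y$ be the torus $Y_d$ scaled by $a$, and take $h$ and $E_0$ from Lemma~\ref{lem:separate}. Put $s=\lceil k/a^2\rceil\ge k^{1-\delta/2}$. Partition the coordinates of $\R^k$ into blocks with sizes in $[s,2s)$. Each block has at most $4k/a^2$ coordinates.

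\emph{The core of the tube.} Let $\Pi:\R^k\to\R^k$ act on each block by $z\mapsto z/\sqrt{1+|z|^2}$. Then $\|D^j\Pi\|\le C$ for $1\le j\le3$. On one block $\Pi$ is the gradient of $\sqrt{1+|z|^2}$, whose Hessian is at least $(1+R^2)^{-3/2}$ on the ball of radius $R$. So on that ball $\Pi$ shrinks distances by at most this factor. For $x\in Y$ define
\[
z(x)=a\,h(x/a),\qquad f(x)=\Pi(z(x)),\qquad E(x)=D\Pi(z(x))\,E_0(x/a).
\]
By \eqref{eq:upper},
\begin{equation}\label{eq:fE}
\|Df\|,\ \|D^2f\|,\ \|E\|,\ \|DE\|,\ \|D^2E\|\le a^{o(1)},\qquad\|Df-E\|\le a^{-1+o(1)}.
\end{equation}

Let $K=a^{o(1)}$ bound $|h|$, and put $R=K\sqrt{8/\epsilon}$. Given $x$ and $x'$, there are at most $2K^2a^2/R^2$ blocks on which $z(x)$ or $z(x')$ has norm larger than $R$. Together they contain at most $\epsilon k$ coordinates. Applying \eqref{eq:separate} to the other blocks gives
\begin{equation}\label{eq:far}
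\dist(x,x')\ge a^{-2\epsilon}\quad\Longrightarrow\quad|f(x)-f(x')|\ge a^{-3\epsilon-o(1)}.
\end{equation}
For a unit vector $v$, the point $x'=x+a^{-2\epsilon}v$ is at distance exactly $a^{-2\epsilon}$ from $x$, by Corollary~\ref{cor:Y}. The second order Taylor remainder of $f$ is at most $a^{-4\epsilon+o(1)}$. So \eqref{eq:far} gives $|Df(x)v|\ge a^{-\epsilon-o(1)}$, and by \eqref{eq:fE}
\begin{equation}\label{eq:lowerE}
|E(x)v|\ge a^{-\epsilon-o(1)}.
\end{equation}

\emph{The tube.} With $\eta=a^{-5\epsilon}$, define
\[
\Psi(x,y)=\tfrac12\big(f(x)+\eta y,\ \eta E(x)^Ty\big)\in\R^k\times\R^d,\qquad(x,y)\in Y\times B^k.
\]
Add the last $d$ coordinates to one of the blocks. Every block of $\Psi$ then has norm at most $\frac12(1+\eta+\eta\|E\|)\le1$, so the image is $s$-confined. By \eqref{eq:fE}, $\|D\Psi\|$ and $\|D^2\Psi\|$ are at most $a^{o(1)}$.

It remains to bound $(p,q)=2\Psi(x',y')-2\Psi(x,y)$ from below. Put $t=\dist(x,x')$. If $t\ge a^{-2\epsilon}$, then $|p|\ge a^{-3\epsilon-o(1)}-2\eta\ge2a^{-10\epsilon}$ by \eqref{eq:far}.

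Otherwise write $x'=x+tv$ with $|v|=1$, and let $\Delta=f(x')-f(x)$. By \eqref{eq:fE} and \eqref{eq:lowerE},
\[
|\Delta-tE(x)v|\le ta^{-2\epsilon+o(1)}\le\tfrac t2|E(x)v|.
\]
The definition of $\Psi$ gives
\[
E(x)^Tp-q=E(x)^T\Delta-\eta\big(E(x')-E(x)\big)^Ty'.
\]
Taking the inner product with $v$, we find
\[
a^{o(1)}|(p,q)|\ge\tfrac t2|E(x)v|^2-ta^{-5\epsilon+o(1)}\ge ta^{-2\epsilon-o(1)}.
\]
Hence $t\le a^{2\epsilon+o(1)}|(p,q)|$. It follows that $|y'-y|=|p-\Delta|/\eta\le a^{7\epsilon+o(1)}|(p,q)|$. For $k$ large, these two estimates show that $\Psi$ is $a^{10\epsilon}$-regular.
\end{proof}

\end{document}
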